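\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\teta{\vartheta}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\q{{\mathbf q}}
\def\ab{\bar a}

\title[Blow-up for a viscous Cahn-Hilliard equation with inertia]
{Finite-time blow-up for a three-dimensional \\
nonisothermal viscous Cahn-Hilliard equation \\
with inertial term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the viscous Cahn-Hilliard equation with an inertial term
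$\eps\chi_{tt}$ in a bounded three-dimensional domain, with no-flux
boundary conditions. It may be coupled with a heat equation of Fourier or
Maxwell-Cattaneo type. The problem is known to be globally well posed when
the nonlinearity has cubic growth. We prove that a growth restriction is
necessary. If the viscosity satisfies $0<\alpha<2\sqrt\eps$ and the
potential is any coercive polynomial of sufficiently large degree, then
there are smooth initial data for which the order parameter becomes
unbounded in finite time, although the energy stays bounded. These data
are dense in the energy space. The singularity forms at a single
prescribed point and is asymptotically self-similar. Its profile is
obtained by a shooting argument which needs no numerical computation.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain occupied by a binary
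material which undergoes fast phase separation. We denote by $\chi$ the
order parameter, by $\teta$ the relative temperature and by $\q$ the heat
flux. The model introduced in \cite{GPS} reads
\begin{equation}
\label{SYS}
\begin{cases}
(\teta+\chi)_t+\nabla\cdot\q=0,\\
\sigma\q_t+\q=-\nabla\teta,\\
\eps\chi_{tt}+\chi_t-\Delta u=0,\qquad
u=-\Delta\chi+\alpha\chi_t+\phi(\chi)-\teta,
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, with
\begin{equation}
\label{BC}
\q\cdot{\mathbf n}=\nabla\chi\cdot{\mathbf n}=\nabla u\cdot{\mathbf n}=0
\qquad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
Here $\eps>0$ measures inertia (see \cite{GJ}), $\alpha$ is a viscosity
(see \cite{NC}), $\sigma\ge0$ is the thermal relaxation time, and $\phi$
is the derivative of a potential $\Phi$. At constant temperature one is
left with
\begin{equation}
\label{ISO}
\eps\chi_{tt}+\chi_t-\Delta(-\Delta\chi+\alpha\chi_t+\phi(\chi))=0.
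\end{equation}

For $\alpha>0$ and $\phi$ of at most cubic growth, it is shown in
\cite{GPS} that \eqref{SYS}-\eqref{BC} is well posed and has a smooth
global attractor, and that every trajectory converges if $\phi$ is
analytic. Related results can be found in \cite{Bo,CGW,GGMP,Ka}. In the
nonviscous case, global regular solutions of \eqref{ISO} were obtained in
\cite{GSZ} for cubic nonlinearities in two dimensions. Subquintic
nonlinearities were treated in \cite{SZ} for a variant of \eqref{ISO} in
$\R^3$. In \cite{GSSZ} the growth of $\phi$ is arbitrary, but $\eps$ has
to be small in terms of the data. For singular potentials and $\alpha>0$,
relaxed weak solutions were constructed in \cite{SS}.

The classical Cahn-Hilliard equation, in which $\eps=0$, needs no growth
restriction in three dimensions (see \cite{Mi} and its references). It is
therefore natural to ask whether the restrictions above are only
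technical. The question is most pressing for $\alpha>0$, since
\eqref{ISO} then has a parabolic character as well as a coercive Lyapunov
functional. However, if $\phi$ grows like $\chi^p$ with $p>5$, this
functional is supercritical with respect to scaling. As far as we know,
neither global regularity nor its failure has been established for large
data in this range.

Here we show that global regularity fails. Assume that
\begin{equation}
\label{UD}
0<\alpha<2\sqrt\eps,
\end{equation}
and let $\phi$ be a polynomial of odd degree $p\ge p_0$ with positive
leading coefficient, where $p_0$ depends only on $\alpha/\sqrt\eps$. A
typical example is the double well nonlinearity $\phi(r)=r^p-r$. Fix any
regular initial datum and any $x_0\in\Omega$. We construct a smooth
perturbation of the datum, supported near $x_0$ and arbitrarily small in
the energy norm, for which the solution blows up at an arbitrarily small
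time $T$. Up to a normalization of the variables,
$$
\chi(x,t)\sim (T-t)^{-\frac1{p-1}}\,
U\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\qquad\text{as }t\to T,
$$
with a smooth positive profile $U$, and $\chi$ stays bounded away from
$x_0$ (see Theorem~\ref{MAIN}). The result holds for every $\sigma\ge0$,
and for \eqref{ISO} as well. Such a $\phi$ fulfills all the hypotheses of
\cite{GPS} except the growth bound. Note also that \eqref{UD} allows
$\eps$ and $\alpha$ to be as small as one likes.

For equations of this kind with a noncoercive potential, blow-up follows
from concavity arguments (see, e.g., \cite{BiK}). Those arguments say
nothing in the coercive, or defocusing, case. Singularities of defocusing
supercritical equations were found in \cite{Tao} for wave systems and in
\cite{MRRS} for the Schr\"odinger equation in dimension at least five.
Recent preprints treat the Schr\"odinger equation in lower dimensions
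\cite{BCGS}, the same equation with a large power on a twelve-dimensional
torus \cite{OAI}, and the real wave equation \cite{CIP,SWZ}. These works
concern conservative equations and do not apply to \eqref{ISO}.

Our proof has two parts. Under \eqref{UD}, the principal part of
\eqref{ISO} factors into two complex conjugate heat operators. This is a
standard device, related to Slemrod's change of variables for the
viscosity-capillarity system \cite{Sl}. It reduces the search for a
profile to an ordinary differential equation, which we solve in Section~3.
As $p\to\infty$ the nonlinearity becomes an exponential, and the
derivative of the profile satisfies a forced oscillator equation whose
forcing is explicit. The solutions we need cross a turning point, much as
the implosion profiles of \cite{MRRS} cross a sonic line. We locate them by
shooting from infinity and applying the Poincar\'e-Miranda theorem. In
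Section~4 we pass from the profile to the boundary value problem, by a
finite-dimensional reduction and a topological argument in the manner of
\cite{BrK,MZ}. Two lemmas on the profile equation are proved in the
Appendix.

\section{Local well-posedness and energy bound}

\noindent
We set $H=L^2(\Omega)$, ${\mathbf H}=H^3$ and $V=H^1(\Omega)$, and use the
same symbols for spaces of complex functions. The inner product and the
norm of $H$ and ${\mathbf H}$ are $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$, while $\|\cdot\|_\infty$ is the supremum norm. Let
$A=-\Delta$ be the Neumann Laplacian, with domain
$\D(A)\subset H^2(\Omega)\subset C^0(\overline\Omega)$.

We replace $t$, $\q$, $\sigma$ by $t/\sqrt\eps$, $\sqrt\eps\,\q$,
$\sigma/\sqrt\eps$. Then \eqref{SYS} becomes
\begin{equation}
\label{SYS1}
\begin{cases}
(\teta+\chi)_t+\nabla\cdot\q=0,\\
\sigma\q_t+\q=-\nu^{-1}\nabla\teta,\\
\chi_{tt}+\nu\chi_t+A(A\chi+2\lambda\chi_t+\phi(\chi)-\teta)=0,
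\end{cases}
\end{equation}
where $\nu=\eps^{-1/2}$ and $\lambda=\alpha/(2\sqrt\eps)$. Weak solutions
of \eqref{SYS1}, subject to \eqref{BC}, are understood as in
\cite[Sec.~2]{GPS}. After multiplying the unknowns by a constant, our
assumptions are
\begin{align}
\label{H1}
&0<\lambda<1,\qquad \nu>0,\qquad \sigma\ge0;\\
\label{H2}
&\phi\text{ is a monic real polynomial of odd degree }p>5.
\end{align}
We choose the primitive $\Phi$ of $\phi$ so that $\Phi\ge1$; then
$|\phi|\le C\Phi$. The initial data satisfy
\begin{equation}
\label{DATA}
\teta_0\in H,\qquad \sigma\q_0\in{\mathbf H},\qquad
\chi_0\in\D(A),\qquad \chi_1\in H.
\end{equation}

Throughout the paper we write
$$
\gamma=\frac1{p-1},\qquad \kappa=\sqrt{1-\lambda^2},\qquad
a=\lambda-i\kappa,\qquad \Pi z=\frac{\operatorname{Im}z}{\kappa}.
$$
Thus $a\ab=1$ and $a+\ab=2\lambda$. Every $z\in\C$ can be written uniquely
as $z=\psi+\ab\chi$ with $\psi,\chi\in\R$, and then $\chi=\Pi z$.

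Let $m(t)=e^{-\nu t}|\Omega|^{-1}\langle\chi_1,1\rangle$, and pick
$\psi_0\in\D(A)$ with $A\psi_0=\chi_1-m(0)$. We replace the third equation
of \eqref{SYS1} by
\begin{equation}
\label{ZEQ}
z_t+aAz=\teta-\phi(\chi)-\nu\psi+\ab m,\qquad
z(0)=z_0:=\psi_0+\ab\chi_0,
\end{equation}
where $z=\psi+\ab\chi$. The two real components of \eqref{ZEQ} are
\begin{equation}
\label{COMP}
\chi_t=A\psi+m,\qquad
\psi_t+\nu\psi+2\lambda A\psi+A\chi+\phi(\chi)-\teta=0.
\end{equation}
Applying $A$ to the second one, we recover the equation for $\chi$.

Since $\operatorname{Re}a>0$, the kernel of $e^{-atA}$ satisfies the
Gaussian bound
\begin{equation}
\label{GAUSS}
|e^{-atA}(x,x')|\le Ct^{-3/2}e^{-|x-x'|^2/(Ct)},\qquad 0<t\le1
\end{equation}
(see \cite[Chap.~3]{Da}). Hence $e^{-atA}$ is bounded on $L^\infty(\Omega)$
and maps $H$ to $L^\infty(\Omega)$ with norm at most $Ct^{-3/4}$. By the
density of $\D(A)$, it is strongly continuous on $C^0(\overline\Omega)$.

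\begin{theorem}
\label{LOC}
Let \eqref{H1}-\eqref{DATA} hold. Then the first two equations of
\eqref{SYS1}, together with \eqref{ZEQ}, have a unique maximal solution on
an interval $[0,T_{\max})$ such that, for every $T<T_{\max}$,
\begin{align*}
&z\in{\mathcal Z}_T:=C^0([0,T];C^0(\overline\Omega)\cap V)\cap L^2(0,T;\D(A)),\\
&\teta\in C^0([0,T];H),\qquad \sigma\q\in C^0([0,T];{\mathbf H}).
\end{align*}
It depends continuously on the data. If $T_{\max}<\infty$, then
$\|z(t)\|_\infty$ is unbounded on $[0,T_{\max})$. The energy
$$
\E=\tfrac12\big(\|\teta\|^2+\sigma\nu\|\q\|^2+\|\nabla\psi\|^2
+\|\nabla\chi\|^2\big)+\langle\Phi(\chi),1\rangle
$$
satisfies
\begin{equation}
\label{EN}
\E(t)\le\E(0)e^{C|m(0)|t},\qquad\forall\,t\in[0,T_{\max}).
\end{equation}
Finally, any weak solution of \eqref{SYS1} with the same data coincides
with this one as long as both exist and its order parameter is bounded.
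\end{theorem}

\begin{proof}
Given $z\in{\mathcal Z}_T$, $T\le1$, solve the two linear equations for
$(\teta,\q)$ with $A\psi+m$ in place of $\chi_t$. The usual energy estimate
gives
$$
\sup_{[0,T]}\big(\|\teta\|+\sqrt\sigma\|\q\|\big)
\le C\big(\|\teta_0\|+\sqrt\sigma\|\q_0\|
+\sqrt T\,\|A\psi+m\|_{L^2(0,T;H)}\big).
$$
Then define a new $z$ by the Duhamel formula for \eqref{ZEQ}. By
\eqref{GAUSS} and maximal regularity in $H$, a source
$F\in L^\infty(0,T;H)$ contributes at most $CT^{1/4}\sup\|F\|$ to the norm
of ${\mathcal Z}_T$. We therefore obtain a contraction on a ball of
${\mathcal Z}_T$, for a time which depends only on $|m(0)|$ and on
$\|z_0\|_\infty+\|z_0\|_V+\|\teta_0\|+\sqrt\sigma\|\q_0\|$. This gives
existence, uniqueness and continuous dependence.

Test the second equation of \eqref{COMP} by $A\psi=\chi_t-m$, and the
first two equations of \eqref{SYS1} by $\teta$ and $\nu\q$. We get
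$$
\frac{d}{dt}\E+\nu\|\q\|^2+2\lambda\|A\psi\|^2+\nu\|\nabla\psi\|^2
=m\langle\phi(\chi)-\teta,1\rangle\le C|m(0)|\,\E.
$$
This yields \eqref{EN}, and hence the continuation criterion. For the last
assertion, modify $\phi$ outside the range of the two solutions so that it
has cubic growth, and apply the uniqueness part of \cite[Thm.~2.1]{GPS}.
\end{proof}

\section{Self-similar solutions}

\noindent
The principal part of \eqref{ZEQ} is $z_t-a\Delta z=-(\Pi z)^p$. The
function $(T-t)^{-\gamma}Z(x/\sqrt{T-t})$ solves this equation in $\R^3$
if and only if
\begin{equation}
\label{PROF}
a\Delta Z-\tfrac12\,y\cdot\nabla Z-\gamma Z=U^p,\qquad U=\Pi Z.
\end{equation}
This section is devoted to the following result.

\begin{theorem}
\label{SS}
For every $\lambda\in(0,1)$ there is $p_0=p_0(\lambda)>5$ such that, for
all real $p\ge p_0$, equation \eqref{PROF} has a radial solution
$Z\in C^\infty(\R^3;\C)$ with $U>0$ and
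\begin{equation}
\label{DEC}
|Z(y)|+|y|\,|\nabla Z(y)|\le C(1+|y|)^{-2\gamma},\qquad\forall\,y\in\R^3.
\end{equation}
\end{theorem}

We use the variable $\xi=|y|^2/4$, and a prime denotes $d/d\xi$. On radial
functions we have $\Delta=\xi^{-1/2}\partial_\xi\xi^{3/2}\partial_\xi$ and
$\frac12y\cdot\nabla=\xi\partial_\xi$. Write
$$
Z=\gamma^\gamma\big(B+\ab(1+\gamma v)\big),\qquad
\xi^{3/2}Z'=\gamma^{1+\gamma}J,\qquad J=Q+\ab P,
$$
with $B,v,Q,P$ real. As long as $U>0$, equation \eqref{PROF} is equivalent
to
\begin{equation}
\label{ODE}
\begin{cases}
J'=\ab J+\ab\sqrt\xi\,\big(B+\ab(1+\gamma v)+N_\gamma(v)\big),\\
v'=\xi^{-3/2}P,\qquad B'=\gamma\xi^{-3/2}Q,
\end{cases}
\end{equation}
where $N_\gamma(v)=(1+\gamma v)_+^{1+1/\gamma}$. We also allow $\gamma=0$,
with $N_0(v)=e^v$. Then $N_\gamma(v)$ and $\partial_vN_\gamma(v)$ are
continuous in $(\gamma,v)\in[0,1]\times\R$.

The behavior at infinity is described by the quantities
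$$
X=\xi^\gamma v+\frac{\xi^\gamma-1}{\gamma},\qquad
G=\xi^\gamma\big(B+\ab(1+\gamma v)+\xi^{-1/2}J\big),
$$
where $X=v+\log\xi$ if $\gamma=0$. The next lemma is proved in the
Appendix.

\begin{lemma}
\label{INF}
For each $(\gamma,c,b)\in[0,1]\times\R^2$, system \eqref{ODE} has a unique
solution, defined for large $\xi$, such that
$$
X\to c,\qquad \xi^\gamma B\to b,\qquad G=O(1/\xi),\qquad
\text{as }\xi\to\infty.
$$
For $(\gamma,c,b)$ in a compact set, these solutions are defined on a
common half-line $[\Xi,\infty)$. There they depend continuously on the
parameters, and $|X|+\xi^\gamma|B|+\xi|G|+\xi|G'|$ is uniformly bounded.
\end{lemma}

We continue these solutions toward the origin. Our goal is to choose
$(c,b)$ so that $J(0)=0$.

Consider first $\gamma=0$. Then $B\equiv b$, and we set
$$
\omega=\sqrt\xi\,e^v,\qquad R=\xi^{-3/2}\omega,\qquad
h=P+\tfrac12\sqrt\xi.
$$
Since $\ab^2=2\lambda\ab-1$, the first equation of \eqref{ODE} splits into
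\begin{equation}
\label{PQ}
Q'=-P-\sqrt\xi,\qquad P'=Q+2\lambda P+\sqrt\xi\,(b+2\lambda)+\omega.
\end{equation}
Differentiating the second identity, we arrive at
\begin{equation}
\label{HEQ}
h''-2\lambda h'+h=f+\omega',\qquad \omega'=Rh,
\end{equation}
with the explicit forcing
\begin{equation}
\label{FF}
f(\xi)=\frac{b+\lambda}{2\sqrt\xi}-\frac{\sqrt\xi}{2}-\frac1{8\xi^{3/2}}.
\end{equation}
Let $(\xi_-,\infty)$, $\xi_-\ge0$, be the maximal interval of existence.
If $\xi_->0$, then $\omega$ is unbounded near $\xi_-$, because \eqref{PQ}
is linear. Moreover, $h=\sqrt\xi\,(\Pi G-\frac12)$ is negative for large
$\xi$, locally uniformly in $(c,b)$. We denote by $\xi_e=\xi_e(c,b)$ the
largest zero of $h$ in $(\xi_-,\infty)\cap[1,\infty)$, and put $\xi_e=0$ if
there is none. The main information on the outer part of the solution is
the following (see the Appendix for the proof).

\begin{lemma}
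\label{OUT}
There are constants $b_0,C_1>0$, depending only on $\lambda$, such that the
following statements hold for $b\ge b_0$.
\begin{itemize}
\item[(i)] If $c=0$, then $\xi_e>b/2$. If $c\ge2\log b+C_1$, then $\xi_e=0$.
\item[(ii)] If $1\le\xi_e\le b/2$, then
$$
C_1^{-1}b^{3/2}\le\omega(\xi_e)\le C_1b^{3/2},\qquad
0<-h'(\xi_e)\le C_1\big(b+\xi_e^{3/2}\big).
$$
\item[(iii)] If $1<\xi_1<\xi_2$, then $\min\{\max\{\xi_e,\xi_1\},\xi_2\}$
is a continuous function of $(c,b)$ for $b\ge\max\{b_0,2\xi_2\}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{SS}]
We shall see that $\omega$ falls from $\omega(\xi_e)$ to almost zero in a
thin layer on the left of $\xi_e$. This excites an oscillation which
reaches the origin with size about $b^{3/2}e^{-\lambda\xi_e}$ and with a
phase determined by $\xi_e$. It has to cancel a term of size $b$.

\smallskip
\noindent{\it Step 1. The parameters.}
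For a large integer $n$, define $\xi_*$ by
$$
\kappa\xi_*=(2n+1)\pi+\tfrac12\arg\ab,
$$
and let $(c,b)$ range over the rectangle
$$
{\mathcal R}=[0,6\lambda\xi_*+C_1]\times[\xi_*^4,e^{3\lambda\xi_*}].
$$
Let $\Theta(c,b)$ be the point of $[-1,1]$ nearest to
$\kappa(\xi_e-\xi_*)$. By Lemma~\ref{OUT}, $\Theta$ is continuous on
${\mathcal R}$. It equals $1$ on the side $c=0$ and $-1$ on the opposite
side. On the compact set $\K=\{|\Theta|\le\frac12\}$, the function
$\xi_e=\xi_*+\Theta/\kappa$ is continuous, and
$\omega_e:=\omega(\xi_e)$ is comparable to $b^{3/2}$.

Below, $o(1)$ refers to $n\to\infty$ and is uniform on $\K$. In Steps 2 and
4, and in \eqref{VNEG}, the constants depend only on $\lambda$.

\smallskip
\noindent{\it Step 2. The layer.}
Let $\gamma=0$ and $(c,b)\in\K$. From \eqref{PQ}, Lemma~\ref{OUT}(ii) and
$b\ge\xi_*^4$ we infer
\begin{equation}
\label{JE}
J(\xi_e)=-\omega_e+O(b\sqrt{\xi_*})=-\omega_e(1+o(1)).
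\end{equation}
Set $\bar\xi=\xi_e-1$ and
$$
K(x)=\kappa^{-1}e^{-\lambda x}\sin\kappa x.
$$
By \eqref{HEQ}, for $0\le x\le1$ and as long as the solution exists,
$$
h(\xi_e-x)=-h'(\xi_e)K(x)+\int_0^xK(x-r)\,(f+Rh)(\xi_e-r)\,dr.
$$
On $[0,1]$ we have $K(x)\ge x/C$, and on $[\bar\xi,\xi_e]$ we have
$f\ge b/(C\sqrt{\xi_*})$. Hence $h$ stays positive, and
$h(\xi_e-x)\ge bx^2/(C\sqrt{\xi_*})$. Since
$(\log\omega)'=\xi^{-3/2}h$, it follows that
$$
\omega(\xi_e-x)\le\omega_e\exp\big(-bx^3/(C\xi_*^2)\big).
$$
In particular, the solution exists on $[\bar\xi,\infty)$, and
\begin{equation}
\label{LAY}
\int_{\bar\xi}^{\xi_e}\omega\,d\xi=o(1)\,\omega_e.
\end{equation}

\smallskip
\noindent{\it Step 3. A truncated problem.}
By continuous dependence, there is $\gamma_0=\gamma_0(n)>0$ such that the
solution of Lemma~\ref{INF} exists on $[\bar\xi,\infty)$ for all
$\gamma\in[0,\gamma_0]$ and $(c,b)\in\K$. Here $\bar\xi=\bar\xi(c,b)$ is
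always the point defined by the problem with $\gamma=0$. On
$(0,\bar\xi\,]$ we continue the solution by solving \eqref{ODE} with
$\min\{N_\gamma,1\}$ in place of $N_\gamma$. This nonlinearity is bounded
and Lipschitz continuous. For fixed $n$, and uniformly in the parameters,
\begin{align*}
&|J'|\le|J|+\sqrt\xi\,(|B|+|v|+2),\\
&|B(\xi)|+|v(\xi)|\le C+C\xi^{-1/2}\sup_{[\xi,\bar\xi]}|J|.
\end{align*}
By the Gronwall lemma, $J$ and $J'$ are uniformly bounded on
$(0,\bar\xi\,]$. Therefore $J_\gamma(0):=\lim_{\xi\to0}J(\xi)$ exists and is
continuous in $(\gamma,c,b)\in[0,\gamma_0]\times\K$. Also,
\begin{equation}
\label{EQUI}
J_\gamma(0)=0\quad\Longrightarrow\quad
|v'|+|B'|\le C\xi^{-1/2}\quad\text{on }(0,\bar\xi\,].
\end{equation}

\smallskip
\noindent{\it Step 4. A zero of $J_\gamma(0)$.}
For $\gamma=0$ we have
\begin{equation}
\label{J0}
(e^{-\ab\xi}J)'=\ab e^{-\ab\xi}\big(\sqrt\xi\,(b+\ab)+\tilde\omega\big),
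\end{equation}
where $\tilde\omega=\omega$ on $[\bar\xi,\xi_e]$ and
$0\le\tilde\omega\le\sqrt\xi$ on $(0,\bar\xi)$. Integrate from $\xi$ to
$\xi_e$ and use \eqref{JE} and \eqref{LAY}. This gives
\begin{equation}
\label{JIN}
J(\xi)=-\omega_e\big(e^{-\ab(\xi_e-\xi)}+o(1)\big),
\qquad\text{uniformly for }\xi\in[0,\xi_e].
\end{equation}
Let $I_1=e^{-\ab\bar\xi}J(\bar\xi)$, computed for $\gamma=0$, and let
$I_2(\gamma)=I_1-J_\gamma(0)$. By \eqref{JIN} and \eqref{J0},
\begin{align*}
I_1&=-\omega_ee^{-\ab\xi_e}(1+o(1)),\\
I_2(0)&=\ab\int_0^{\bar\xi}e^{-\ab\xi}
\big(\sqrt\xi\,(b+\ab)+\tilde\omega\big)\,d\xi
=\frac{\sqrt\pi}{2}\,a^{1/2}\,b\,(1+o(1)).
\end{align*}
Decreasing $\gamma_0(n)$, we may assume that
$|I_2(\gamma)-I_2(0)|\le1$ on $[0,\gamma_0]\times\K$. By the choice of
$\xi_*$,
\begin{equation}
\label{RATIO}
\frac{I_1}{I_2(\gamma)}=\frac{2}{\sqrt\pi}\,\frac{\omega_e}{b}\,
e^{-\lambda\xi_e}\,e^{-i\Theta}\,(1+o(1)).
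\end{equation}
The principal logarithm of this ratio is thus continuous on $\K$. Its
imaginary part is $-\Theta+o(1)$, and its real part is $\varpi+O(1)$, where
$\varpi=\frac12\log b-\lambda\xi_*$.

Take a continuous function $\beta:[-1,1]\to[0,1]$ which equals $1$ on
$[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. Define on
${\mathcal R}$ the continuous map
$$
M_\gamma=\beta(\Theta)\operatorname{Log}\frac{I_1}{I_2(\gamma)}
+(1-\beta(\Theta))(\varpi-i\Theta).
$$
Then $\operatorname{Im}M_\gamma=-\Theta+o(1)$ has opposite signs on the two
sides where $c$ is constant. Moreover,
$\operatorname{Re}M_\gamma=\varpi+O(1)$ is negative for $b=\xi_*^4$ and
positive for $b=e^{3\lambda\xi_*}$, if $n$ is large. By the
Poincar\'e-Miranda theorem, $M_\gamma$ has a zero $(c_\gamma,b_\gamma)$. At
this point $\Theta=o(1)$, so that $\beta(\Theta)=1$ and $I_1=I_2(\gamma)$.
In other words, $(c_\gamma,b_\gamma)\in\K$ and $J_\gamma(0)=0$.

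\smallskip
\noindent{\it Step 5. Removing the truncation.}
We claim that, for $n$ large,
\begin{equation}
\label{VNEG}
\gamma=0,\quad (c,b)\in\K,\quad J_0(0)=0\quad\Longrightarrow\quad
v\le-1\ \text{ on }[0,\bar\xi\,].
\end{equation}
The function
$\int_0^xK=1-e^{-\lambda x}(\cos\kappa x+\lambda\kappa^{-1}\sin\kappa x)$
is increasing on $[0,\pi/\kappa]$, and its local minima for $x>0$ are the
values $1-e^{-2\pi j\lambda/\kappa}$, $j\ge1$. So it is bounded below on
$[1,\infty)$ by some $k_0>0$. By \eqref{JIN},
$P(\xi)=\omega_e(K(\xi_e-\xi)+o(1))$. Hence, for any fixed $\ell>1$,
\begin{equation}
\label{V1}
v(\xi_e-x)\le\log\omega_e-\omega_e\xi_*^{-3/2}(k_0+o(1)),
\qquad 1\le x\le\ell.
\end{equation}
Next, integrating \eqref{J0} from the origin, we get
$|J(\xi)|\le Cb\,e^{\lambda\xi}\min\{1,\xi^{3/2}\}$ on $[0,\bar\xi\,]$.
Since the ratio \eqref{RATIO} equals one, we also have
$be^{\lambda\xi_e}\le C\omega_e$. Thus, for $n$ large,
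\begin{equation}
\label{V2}
\int_0^{\xi_e-\ell}|v'|\,d\xi
\le Cb\,(\xi_e-\ell)^{-3/2}e^{\lambda(\xi_e-\ell)}
\le Ce^{-\lambda\ell}\,\omega_e\xi_*^{-3/2},
\end{equation}
with $C$ independent of $\ell$. Choose $\ell$ so that
$Ce^{-\lambda\ell}\le k_0/2$. Since $\xi_*^{3/2}\le C\omega_e^{1/4}$ and
$\omega_e\to\infty$, estimates \eqref{V1} and \eqref{V2} prove
\eqref{VNEG}.

We now fix $n$. As $\gamma\to0$, every limit point of $(c_\gamma,b_\gamma)$
is a zero of $J_0(0)$ in $\K$. By \eqref{EQUI}, the corresponding functions
$v$ converge uniformly up to the origin. Therefore, for every sufficiently
small $\gamma>0$, we have $v<0$ on $[0,\bar\xi\,]$. The truncation is then
inactive, and we have solved \eqref{ODE} on $(0,\infty)$.

The function $v$ on $[0,\Xi]$ and the function $X$ on $[\Xi,\infty)$ are
bounded uniformly in $\gamma$. Since
$1+\gamma X=\xi^\gamma(1+\gamma v)$, it follows that $U>0$ for $\gamma$
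small. The bounds of Lemma~\ref{INF} give \eqref{DEC} for large $|y|$.
Finally, $v$ and $B$ are bounded near the origin, so that
$J=O(\xi^{3/2})$ and $\nabla Z=O(|y|)$ there. Hence \eqref{PROF} holds in
the sense of distributions in $\R^3$, and $Z$ is smooth by elliptic
regularity.
\end{proof}

\section{Blow-up in finite time}

\noindent
We denote by $\B_r(x_0)$ the open ball of radius $r$ centered at $x_0$.
Our main result is

\begin{theorem}
\label{MAIN}
Let \eqref{H1}-\eqref{DATA} hold with $p\ge p_0(\lambda)$, and let $U$ be
given by Theorem~\ref{SS}. Fix $x_0\in\Omega$ and $\eta>0$. Then there are
$\hat\chi_0,\hat\chi_1\in C_c^\infty(\Omega\cap\B_\eta(x_0))$, with
$\langle\hat\chi_1,1\rangle=0$ and
\begin{equation}
\label{SMALL}
\|\hat\chi_0\|_V+\|\hat\chi_0\|_{L^{p+1}(\Omega)}+\|\hat\chi_1\|_{V^*}<\eta,
\end{equation}
such that the solution of \eqref{SYS1} with initial data
$(\teta_0,\q_0,\chi_0+\hat\chi_0,\chi_1+\hat\chi_1)$ has a finite maximal
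existence time $T<\eta$. For all $t\in[0,T)$,
\begin{equation}
\label{RATE}
\sup_{x\in\Omega}\Big|(T-t)^{\gamma}\chi(x,t)
-U\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\le C(T-t)^{\gamma/3}.
\end{equation}
In particular, $\chi(x_0,t)\to+\infty$ as $t\to T$. Moreover, $\E$ is
bounded on $[0,T)$, and $\chi$ is bounded on
$(\Omega\setminus\B_r(x_0))\times(0,T)$ for every $r>0$.
\end{theorem}

\begin{proof}
We take $x_0=0$, write $\B_r=\B_r(0)$, and set $\delta=\gamma/3$.

\smallskip
\noindent{\it Step 1. The linearized flow in $\R^3$.}
Let $\X$ be the real Banach space of continuous functions $\R^3\to\C$ which
vanish at infinity. The operator $a\Delta-\frac12y\cdot\nabla-\gamma$
generates on $\X$ the strongly continuous semigroup
$$
(S_0(s)g)(y)=e^{-\gamma s}\big(e^{a(1-e^{-s})\Delta}g\big)(e^{-s/2}y),
\qquad \|S_0(s)\|\le Ce^{-\gamma s}.
$$
Let $S(s)$ be the semigroup generated by the bounded perturbation
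$$
\LL=a\Delta-\tfrac12y\cdot\nabla-\gamma-pU^{p-1}\Pi.
$$
Since $U^{p-1}$ vanishes at infinity, $S_0(s)U^{p-1}$ is compact for $s>0$
by the Ascoli-Arzel\`a theorem. By the Duhamel formula, $S(s)-S_0(s)$ is
compact as well. Thus $e^{2\delta s}S(s)$ is quasi-compact.

We apply the spectral theorem for quasi-compact semigroups
\cite[Thm.~V.3.1]{EN} to the complexification. In the half-plane
$\operatorname{Re}\ge-2\delta$, the spectrum of $\LL$ consists of finitely
many eigenvalues of finite multiplicity, and $e^{2\delta s}S(s)$ decays on
the complementary spectral subspace. Choose $\mu\in(\delta,2\delta)$ so
that none of these eigenvalues has real part $-\mu$. We obtain a finite
rank projection ${\mathsf P}$, commuting with $S(s)$, a scalar product on
$\X_u={\mathsf P}\X$ with norm $|\cdot|$, and a number $\mu'<\mu$, such that
\begin{equation}
\label{DICH}
\|S(s)(I-{\mathsf P})\|\le Ce^{-\mu s},\qquad
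(\LL g,g)\ge-\mu'|g|^2,\quad\forall\,g\in\X_u.
\end{equation}
By density, there is a subspace $E\subset C_c^\infty(\R^3;\C)$ which
${\mathsf P}$ maps isomorphically onto $\X_u$.

\smallskip
\noindent{\it Step 2. The initial data.}
For $T\in(0,1)$ put $\tau=T-t$ and
$$
Z_*=\tau^{-\gamma}Z(x/\sqrt\tau),\qquad U_*=\Pi Z_*,\qquad
\V=pU_*^{p-1}.
$$
By \eqref{DEC}, we have $|Z_*|+|x||\nabla Z_*|\le C|x|^{-2\gamma}$ and
$\V\le C\min\{\tau^{-1},|x|^{-2}\}$. Let
$\zeta\in C_c^\infty(\B_\varrho)$ satisfy $0\le\zeta\le1$, $\zeta=1$ on
$\B_{\varrho/2}$ and $|\nabla\zeta|\le C/\varrho$, where $\varrho<\eta$ and
$\B_\varrho\subset\Omega$. For $g$ in the ball
$$
{\mathcal B}=\{g\in E\,:\,|{\mathsf P}g|\le T^\mu\},
$$
we solve the problem of Theorem~\ref{LOC} with
$$
z(0)=z_0+\hat z,\qquad
\hat z=\zeta Z_*(\cdot,0)+T^{-\gamma}g(\cdot/\sqrt T).
$$
We take $T$ so small that the last term is supported in $\B_{\varrho/2}$.
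Writing $\hat z=\hat\psi+\ab\hat\chi_0$, this amounts to perturbing
$\chi_0$ by $\hat\chi_0$ and $\chi_1$ by $\hat\chi_1=-\Delta\hat\psi$.
Since $2\gamma(p+1)=2+4\gamma$ and $\gamma<1/4$,
$$
\|\nabla\hat z\|^2+\|\hat z\|_{L^{p+1}(\Omega)}^{p+1}
\le C\big(\varrho^{1-4\gamma}+T^{1/2-2\gamma}\big),
$$
with $C$ independent of $\varrho$ and $T$. We fix $\varrho$ so that
\eqref{SMALL} holds for all small $T$. From now on, constants are
independent of $T$ and $g$. By \eqref{EN}, $\E$ and $\|\teta\|$ are bounded
by such a constant for $t<\min\{T,T_{\max}\}$.

\smallskip
\noindent{\it Step 3. Estimates on the remainder.}
The function $w=z-\zeta Z_*$ solves
\begin{equation}
\label{WEQ}
w_t+aAw=-\V\,\Pi w+\teta+F,
\end{equation}
where
$$
F=-\big(\phi(\chi)-\zeta U_*^p-\V\,\Pi w\big)
+a(2\nabla\zeta\cdot\nabla Z_*+Z_*\Delta\zeta)-\nu\psi+\ab m.
$$
Extend $\zeta w$ by zero to $\R^3$ and split it as $\zeta w=w^0+w^1$, where
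\begin{align*}
&w^0_t-a\Delta w^0=\zeta(\teta+F)-2a\nabla\cdot(w\nabla\zeta)+aw\Delta\zeta,
&&w^0(0)=\zeta z_0,\\
&w^1_t-a\Delta w^1=-\V\,\Pi(w^0+w^1),
&&w^1(0)=T^{-\gamma}g(\cdot/\sqrt T).
\end{align*}
Set $s=-\log\tau$ and $W^j(y,s)=\tau^\gamma w^j(\sqrt\tau\,y,t)$. Then, in
the mild sense in $\X$,
\begin{equation}
\label{W1}
W^1_s=\LL W^1-pU^{p-1}\Pi W^0,\qquad W^1(-\log T)=g.
\end{equation}

Let $t_g$ be the supremum of the times $t<\min\{T,T_{\max}\}$ such that
\begin{equation}
\label{BOOT}
\|w\|_\infty\le\tau^{-\gamma+\delta},\qquad |{\mathsf P}W^1|\le\tau^\mu
\end{equation}
hold on $[0,t]$. Both inequalities hold at $t=0$ if $T$ is small, because
$\|w(0)\|_\infty\le CT^{-\gamma+\mu}$.

Suppose that \eqref{BOOT} holds up to time $t$. Recall that
$\chi=\zeta U_*+\Pi w$ and $\gamma p=1+\gamma$. The lower order terms of
$\phi(\chi)$ are $O(\tau^{-1})$. The terms of $\chi^p$ which are at least
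quadratic in $w$ are $O(\tau^{-1-\gamma+2\delta})$. Where $\zeta\ne1$, the
functions $Z_*$, $\nabla Z_*$ and $\V$ are bounded. As $2\delta<\gamma$, we
conclude that
\begin{equation}
\label{FEST}
\|F\|_\infty\le C\tau^{-1-\gamma+2\delta}.
\end{equation}
In the Duhamel formula for $w^0$, the source $\zeta\teta$ contributes at
most $C\int_0^t(t-t')^{-3/4}dt'$. The divergence term contributes at most
$C\int_0^t(t-t')^{-1/2-\gamma}dt'$. Both are bounded, so \eqref{FEST} gives
$\|w^0\|_\infty\le C\tau^{-\gamma+2\delta}$, that is,
\begin{equation}
\label{W0}
\|W^0(s)\|_\infty\le Ce^{-2\delta s}.
\end{equation}
Since $\mu<2\delta$ and $\|g\|_\infty\le CT^\mu$, from \eqref{DICH} and
\eqref{W1} we deduce
$\|(I-{\mathsf P})W^1\|_\infty\le Ce^{-\mu s}$. On account of \eqref{BOOT},
we get $\|\zeta w\|_\infty\le C\tau^{-\gamma+\mu}$, and hence
$$
|\V\,\Pi w|\le C\tau^{-1}|\zeta w|+C|w|\le C\tau^{-1-\gamma+\mu}.
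$$
We now use the Duhamel formula for \eqref{WEQ} in $\Omega$. As
$\delta<\mu<\gamma$, for $T$ small we obtain
\begin{equation}
\label{IMPR}
\|w\|_\infty\le C\tau^{-\gamma+\mu}\le\tfrac12\tau^{-\gamma+\delta}.
\end{equation}

\smallskip
\noindent{\it Step 4. The topological argument.}
Suppose that $t_g<T$. Then $z$ is bounded on $[0,t_g)$, so that
$t_g<T_{\max}$. By \eqref{IMPR}, we must have $|{\mathsf P}W^1|=\tau^\mu$ at
time $t_g$; in particular $\X_u\neq\{0\}$. At that time \eqref{DICH},
\eqref{W1} and \eqref{W0} yield
$$
\frac{d}{ds}\big(e^{\mu s}|{\mathsf P}W^1|\big)
\ge\mu-\mu'-CT^{2\delta-\mu}>0,
$$
provided that $T$ is small. The exit is therefore transversal.

If $t_g<T$ for every $g\in{\mathcal B}$, then transversality and continuous
dependence show that $g\mapsto t_g$ is continuous, and that $t_g=0$ on
$\partial{\mathcal B}$. The map
$$
g\mapsto({\mathsf P}|_E)^{-1}\Big(T^\mu\tau^{-\mu}\,{\mathsf P}W^1\Big)\Big|_{t=t_g}
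$$
is then a retraction of ${\mathcal B}$ onto $\partial{\mathcal B}$, which
is impossible. Hence $t_g=T$ for some $g$. For this choice, \eqref{BOOT}
and the boundedness of $(1-\zeta)U_*$ give \eqref{RATE}. Since $U(0)>0$, we
have $T_{\max}=T$.

\smallskip
\noindent{\it Step 5. The singular set.}
Fix $r>0$, and write the Duhamel formula for \eqref{ZEQ} at a point
$x\notin\B_{r}$. The sources $\teta$, $\nu\psi$ and $\ab m$ give bounded
contributions. Outside $\B_{r/2}$ we have
$|\phi(\chi)|\le C_r\tau^{-2\gamma p/3}$ by \eqref{BOOT}. This is integrable
in time, because $2\gamma p/3<1$. By \eqref{GAUSS}, the part of
$\phi(\chi)$ supported in $\B_{r/2}$ contributes at most
$C\int_0^T\tau^{-1-\gamma}e^{-r^2/(C\tau)}d\tau<\infty$. Thus $z$ is bounded
outside $\B_r$.
\end{proof}

Smooth data satisfying \eqref{DATA} are dense in the energy space. Going
back to the original variables, and using the last assertion of
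Theorem~\ref{LOC}, we obtain

\begin{corollary}
\label{DENSE}
Let $0<\alpha<2\sqrt\eps$ and $\sigma\ge0$. Let $\phi$ be a polynomial of
odd degree $p\ge p_0(\alpha/(2\sqrt\eps))$ with positive leading
coefficient, and let $T>0$. Consider the smooth initial data for which
\eqref{SYS}-\eqref{BC} has no weak solution with
$\chi\in L^\infty(\Omega\times(0,T))$. They form a dense subset of
$$
H\times{\mathbf H}\times\big(V\cap L^{p+1}(\Omega)\big)\times V^*,
$$
where the factor ${\mathbf H}$ is omitted if $\sigma=0$.
\end{corollary}

\begin{remark}
The temperature enters the proof only as a source which is bounded in $H$.
Dropping it, we get the same results for the isothermal equation
\eqref{ISO}. Note also that the perturbed datum may be an equilibrium, or
even a minimizer of the free energy. So no smallness condition in the
energy norm can guarantee that the solution stays bounded.
\end{remark}

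\begin{remark}
Both inequalities in \eqref{UD} are used in Section~3, through the damping
factor $e^{-\lambda\xi_e}$ and the rotation $e^{-i\kappa\xi_e}$. We do not
treat the cases $\alpha=0$ and $\alpha\ge2\sqrt\eps$. Our argument gives no
explicit value of $p_0$, and it does not show that the blow-up is stable.
\end{remark}

\section{Appendix}

\noindent
Here we prove the two lemmas of Section~3.

\begin{proof}[Proof of Lemma~\ref{INF}]
Let $Y=\xi^\gamma B+\ab(1+\gamma X)$ and $G=G_1+\ab G_2$, with $G_1,G_2$
real. Since $\xi^\gamma N_\gamma(v)=N_\gamma(X)/\xi$, system \eqref{ODE} is
equivalent to
$$
X'=\frac{G_2}{\xi},\qquad (\xi^\gamma B)'=\frac{\gamma G_1}{\xi},\qquad
G'=\ab G+\frac{\Gamma}{\xi},
$$
where
$$
\Gamma=\big(2\gamma-\tfrac12\big)G+\big(\tfrac12-\gamma\big)Y+\ab N_\gamma(X).
$$
As $\operatorname{Re}\ab>0$, the solutions with the required behavior are
those of
$$
X=c-\int_\xi^\infty G_2\,\frac{dr}{r},\quad
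\xi^\gamma B=b-\gamma\int_\xi^\infty G_1\,\frac{dr}{r},\quad
G=-\int_\xi^\infty e^{-\ab(r-\xi)}\,\Gamma\,\frac{dr}{r}.
$$
We regard this as a fixed point problem for $G$, in the norm
$\sup_{\xi\ge\Xi}\xi|G|$. Let the parameters lie in a compact set. For
every large $M$, and then $\Xi$ large, the ball of radius $M$ is mapped
into itself with Lipschitz constant $O(1/\Xi)$. The map is continuous in
the parameters, so the assertions follow from the contraction principle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{OUT}]
All constants depend only on $\lambda$, and $b_0$ is increased whenever
necessary. By \eqref{FF},
\begin{equation}
\label{FP}
f'\le-\frac1{4\sqrt\xi}\quad\text{on }[1,\infty),\qquad
|f|+\xi|f'|\le C\sqrt\xi\quad\text{on }[b/2,\infty).
\end{equation}
In $[1,\infty)$ the function $f$ has exactly one zero $\xi_0$, and
$b<\xi_0<b+1$. With $k=1-R$, we rewrite \eqref{HEQ} as
\begin{equation}
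\label{HK}
h''-2\lambda h'+kh=f,\qquad
R'=R\Big(\frac{h}{\xi^{3/2}}-\frac3{2\xi}\Big).
\end{equation}

\smallskip
\noindent{\it Step 1. The slowly varying regime.}
We show that there is $C_0\ge1$ with the following property. If
$\hat\xi\ge b/2$, and the solution exists and satisfies
$k\ge\lambda^2/2$ on $(\hat\xi,\infty)$, then
\begin{equation}
\label{SLOW}
|h-f/k|+|h'|\le C_0\xi^{-1/2},\qquad |R'|\le C_0/\xi
\qquad\text{on }(\hat\xi,\infty).
\end{equation}
Put $d=h-f/k$. By Lemma~\ref{INF}, $d$ and $h'$ tend to zero at infinity.
Consider the largest half-line contained in $(\hat\xi,\infty)$ on which
$|d|\le\sqrt\xi$. There, \eqref{FP} and \eqref{HK} give $|k'|\le C/\xi$ and
$|(f/k)'|\le C\xi^{-1/2}$. For $\epsilon>0$ small in terms of $\lambda$, the
function
$$
\Lambda=(h')^2+kd^2-\epsilon\,d\,h'
$$
is comparable to $(h')^2+d^2$. Since $h''=2\lambda h'-kd$,
\begin{align*}
\Lambda'&=(4\lambda-\epsilon)(h')^2+(\epsilon k+k')d^2
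-2\lambda\epsilon\,d\,h'-(f/k)'(2kd-\epsilon h')\\
&\ge\Lambda/C-C/\xi.
\end{align*}
Integrating from infinity, we get $\Lambda\le C/\xi$. For $b_0$ large this
improves the bound $|d|\le\sqrt\xi$. So the half-line is all of
$(\hat\xi,\infty)$, and \eqref{SLOW} follows.

\smallskip
\noindent{\it Step 2. An alternative.}
Let $L=8C_0(1+1/\lambda)$; we may assume $\xi_0-L>b/2$. We distinguish two
cases.

\smallskip
{\it Case I: $R$ does not take the value $1-\lambda^2$ on
$[\xi_0+L,\infty)$.} Then the solution exists on this half-line, and
$k>\lambda^2$ there. By the bound on $R'$ in \eqref{SLOW}, it exists on
$[\xi_0-L,\infty)$ with $k\ge\lambda^2/2$. From \eqref{FP} and \eqref{SLOW}
we deduce
\begin{equation}
\label{CI}
h(\xi_0-L)>0,\qquad h<0\ \text{ on }[\xi_0+L,\infty).
\end{equation}
Hence $|\xi_e-\xi_0|<L$. In this case we set $\xi_s=\xi_0+L$.

\smallskip
{\it Case II: there is a largest $\xi_s\ge\xi_0+L$ with
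$R(\xi_s)=1-\lambda^2$.} On $[\xi_s,\infty)$, \eqref{FP} and \eqref{SLOW}
give $-h\ge(L/4-C_0)\xi^{-1/2}$. By the choice of $L$, both $-h$ and
$j:=h'-\lambda h$ are positive there. Observe that
$$
j'=\lambda j+(\lambda^2-k)h+f,\qquad
(e^{-\lambda\xi}h)'=e^{-\lambda\xi}j.
$$
Let $\xi$ decrease from $\xi_s$ to $\xi_0$. As long as $h<0$, the function
$R$ grows, so that $k\le\lambda^2$. Since $f\le0$, we get
$j'\le\lambda j$. Thus $j$ stays positive, and therefore $h$ stays
negative. We have shown that
\begin{equation}
\label{CII}
h<0,\qquad h'-\lambda h>0\qquad\text{on }[\xi_0,\xi_s]\cap(\xi_-,\infty).
\end{equation}
Consequently, $\xi_e<\xi_0$. If $\xi_e\ge1$, then $h'(\xi_e)<0$. Indeed,
$h'(\xi_e)=0$ would give $h''(\xi_e)=f(\xi_e)>0$, whereas $h<0$ on the
right of $\xi_e$.

\smallskip
In both cases $h<0$ on $[\xi_s,\infty)$, so that
$R\le(\xi_s/\xi)^{3/2}$ there. By \eqref{FF} and \eqref{SLOW},
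$$
|\xi X'|=\Big|\frac12+\frac{h}{\sqrt\xi}\Big|\le C\Big(\frac b\xi+R\Big)
\qquad\text{on }[\xi_s,\infty).
$$
It follows that $|X(\xi_s)-c|\le C$. Since $e^X=\xi^2R$, we obtain
\begin{equation}
\label{CC}
c\le2\log b+C\ \text{ in Case I},\qquad
|c-2\log\xi_s|\le C\ \text{ in Case II}.
\end{equation}

\smallskip
\noindent{\it Step 3. Bounds in Case II when $\xi_e\ge1$.}
On $[\xi_e,\infty)$ we have $h\le0$, so $\omega$ is nonincreasing. Put
$\omega_e=\omega(\xi_e)$ and
$\omega_s=\omega(\xi_s)=(1-\lambda^2)\xi_s^{3/2}$. Then
\begin{equation}
\label{LOW}
\omega_e\ge\omega_s\ge(1-\lambda^2)b^{3/2}.
\end{equation}
Let $\tilde\xi=(1-\lambda^2)^{2/3}\xi_s$, and suppose that
$\tilde\xi>\xi_0$. On $[\xi_e,\tilde\xi]$ we have $R\ge1$, and hence
$kh\ge0$. Integrating \eqref{HK} and using \eqref{CII}, we find
$$
0\le\big[h'-2\lambda h\big]_{\xi_e}^{\tilde\xi}
+\int_{\xi_e}^{\tilde\xi}kh\,d\xi=\int_{\xi_e}^{\tilde\xi}f\,d\xi
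\le(b+1)\tilde\xi^{1/2}-\tfrac13\big(\tilde\xi^{3/2}-\xi_0^{3/2}\big).
$$
This forces $\tilde\xi\le Cb$. Whether or not $\tilde\xi>\xi_0$, we thus
have
\begin{equation}
\label{XS}
\xi_s\le Cb.
\end{equation}
Next, we integrate \eqref{HEQ} over $[\xi_e,\xi_s]$. The boundary terms
again have a good sign, and $|h|=-\xi^{3/2}(\log\omega)'$. Therefore
$$
\omega_e-\omega_s\le\int_{\xi_e}^{\xi_s}(f+|h|)\,d\xi
\le Cb^{3/2}+\xi_s^{3/2}\log\frac{\omega_e}{\omega_s}.
$$
Dividing by $\omega_s$, we see that $\omega_e/\omega_s\le C$. Hence
\begin{equation}
\label{UP}
\omega_e\le Cb^{3/2}.
\end{equation}
Note that \eqref{UP} holds in Case I as well, since there $R(\xi_e)\le1$
and $\xi_e\le\xi_0+L$.

Finally, multiply \eqref{HEQ} by $(\xi_e+1-\xi)^2$ and integrate by parts
over $[\xi_e,\xi_e+1]\subset[\xi_e,\xi_s]$. Since $\omega'\le0$ and
$f\le b$, we get
\begin{equation}
\label{SLOPE}
-h'(\xi_e)\le b+C\int_{\xi_e}^{\xi_e+1}|h|\,d\xi
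\le b+C\xi_e^{3/2}\log\frac{\omega_e}{\omega_s}
\le C\big(b+\xi_e^{3/2}\big).
\end{equation}

\smallskip
\noindent{\it Step 4. Conclusion.}
If $c=0$, then \eqref{CC} excludes Case II, so that $\xi_e>b/2$. If
$c\ge2\log b+C_1$ with $C_1$ large, then \eqref{CC} shows that we are in
Case II and that \eqref{XS} fails, so that $\xi_e=0$. This proves (i).
Under the assumption of (ii) we are in Case II, and the assertion follows
from \eqref{LOW}, \eqref{UP} and \eqref{SLOPE}.

To prove (iii), fix $(c,b)$ and recall that $h<0$ near infinity, locally
uniformly in the parameters. In Case I, $h$ is positive at a point larger
than $\xi_2$, and this persists for nearby parameters. In Case II with
$\xi_e\ge1$, the zero $\xi_e$ is simple, so it moves continuously. If
$\xi_e=0$ and $\xi_-<\xi_1$, then $h<0$ on $[\xi_1,\infty)$, and this
persists too.

There remains the case $\xi_e=0$ and $\xi_-\ge\xi_1$. Then $\omega$ is
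unbounded near $\xi_-$. We can thus find $\xi^\sharp>\xi_-$ such that $h<0$
on $[\xi^\sharp,\infty)$ and $\omega(\xi^\sharp)>Cb^{3/2}$, where $C$ is the
constant in \eqref{UP}. Both properties persist for nearby parameters. If
one of the corresponding solutions had $\xi_e\ge1$, we would get
$\omega(\xi_e)\ge\omega(\xi^\sharp)$, contradicting \eqref{UP}. Hence
$\xi_e=0$ in a neighborhood of $(c,b)$, and the proof is complete.
\end{proof}

\end{document}
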